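\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\SG}{\mathfrak S}
\newcommand{\DI}{\mathfrak S^*}
\newcommand{\YS}{\hat{\mathscr S}}
\newcommand{\PS}{\widetilde{\mathscr S}}
\newcommand{\PQ}{\widetilde Q}
\newcommand{\At}{\hat{\mathcal A}}
\newcommand{\Cp}{\mathsf{Comp}}
\newcommand{\PCp}{\mathsf{Pcomp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
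\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\shP}{\#\mathsf P}

\title[Key polynomials and peak Young quasisymmetric Schur functions]
{Key polynomials, peak Young quasisymmetric Schur functions, and the conjectures of Allen, Hallam, and Mason}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasisymmetric Schur $Q$-function, peak Young quasisymmetric Schur function, dual immaculate function, key polynomial, pipe dream}
\subjclass[2020]{05E05, 05E10, 68Q17}

\begin{document}

\begin{abstract}
We determine the transition matrices, in both directions, between quasisymmetric Schur $Q$-functions and peak Young quasisymmetric Schur functions, and between dual immaculate functions and Young quasisymmetric Schur functions. In the positive direction, the entries are the coefficients of key polynomials. In the inverse direction, we give a pipe dream formula that holds for every composition. This settles two conjectures of Allen, Hallam, and Mason, together with their peak versions. Their formula for strict partitions is true and extends to all partitions. Their assertion that all inverse entries lie in $\{-1,0,1\}$ is true when there are at most three parts or all parts are at most three, and it fails as soon as either bound is raised. In fact every integer is an entry, and computing the entries is $\mathsf{GapP}$-complete. Hence they admit no cancellation-free rule unless the polynomial hierarchy collapses.
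\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ring of quasisymmetric functions has several bases that imitate the Schur functions. Two of them are the dual immaculate functions $\DI_\alpha$ of Berg, Bergeron, Saliola, Serrano, and Zabrocki \cite{BBSSZ} and the Young quasisymmetric Schur functions $\YS_\alpha$ of \cite{LMW}, a variant of the quasisymmetric Schur functions of \cite{HLMW}. Allen, Hallam, and Mason \cite{AHM} proved that
\begin{equation}\label{eq:AHM}
\DI_\alpha=\sum_\beta c_{\alpha,\beta}\,\YS_\beta,
\end{equation}
where $c_{\alpha,\beta}$ counts certain recording tableaux of an insertion algorithm.

Both bases have analogues in Stembridge's peak ring \cite{Ste}, indexed by peak compositions. These are the quasisymmetric Schur $Q$-functions $\PQ_\alpha$ of Jing and Li \cite{JL} and the peak Young quasisymmetric Schur functions $\PS_\alpha$ of Searles \cite{Sea}. Choi, Nam, and Oh \cite[Theorem 4.5]{CNO}, and independently Searles and Slattery-Holmes \cite{SS}, proved that the same numbers relate the peak bases:
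\begin{equation}\label{eq:CNO}
\PQ_\alpha=\sum_{\beta\text{ peak}}c_{\alpha,\beta}\,\PS_\beta .
\end{equation}

Much less has been known in the other direction. Define $b_{\beta,\alpha}$ by
\[
\YS_\beta=\sum_\alpha b_{\beta,\alpha}\,\DI_\alpha .
\]
Conjectures 6.1 and 6.2 of \cite{AHM} consist of the following three assertions.
\begin{itemize}
\item[(A)] Every $b_{\beta,\alpha}$ lies in $\{-1,0,1\}$.
\item[(B)] The sum $\sum_\alpha b_{\beta,\alpha}$ is $1$ if $\beta$ has the form $(1^k,r)$, and is $0$ otherwise.
\item[(C)] If $\lambda$ is a strict partition, then $\YS_\lambda=\sum_\sigma\sgn(\sigma)\,\DI_{\sigma\lambda}$, summed over all permutations of the parts.
\end{itemize}
Butts \cite{But} found the expansion of $\YS_\beta$ for two rows. In the peak ring, Choi, Nam, and Oh expanded $\PS_\beta$ when $\beta$ is a strict partition, when all parts are at most $3$, and when at most one part exceeds $2$ \cite[Propositions 4.6, 4.9, and 4.12]{CNO}. They left the general case open \cite[Remark 4.11]{CNO}.

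In this paper, we solve the inversion problem for all compositions, in both rings, and decide (A), (B), and (C).

In Section \ref{sec:key}, we identify the matrix in \eqref{eq:AHM} and \eqref{eq:CNO}. If $\kappa_\beta$ is the key polynomial indexed by $\beta$, then
\[
c_{\alpha,\beta}=[x^\alpha]\,\kappa_\beta
\]
(Theorem \ref{thm:key}). It follows that $\PS_\beta=\sum_{\alpha\text{ peak}}b_{\beta,\alpha}\PQ_\alpha$ (Theorem \ref{thm:peak}). We also obtain a criterion for $\PS_\beta$ to occur in $\PQ_\alpha$ (Corollary \ref{cor:support}) and a proof of (B) (Corollary \ref{cor:sum}).

In Section \ref{sec:inverse}, we give the inverse expansion explicitly. If $\beta$ has $\ell$ parts and sorts to the partition $\lambda$, then
\[
\PS_\beta=\sum_{P:\,w_P\lambda=\beta}\ \sum_{M\subseteq P}\ \sum_{\sigma\in\SG_\ell}(-1)^{|P\setminus M|}\sgn(\sigma)\,\PQ_{\sigma(\lambda+\row M)-\col M},
\]
where $P$ runs over pipe dreams with Demazure product $w_P$. The same formula expands $\YS_\beta$ in dual immaculate functions (Theorem \ref{thm:pipe}). For every partition it collapses to a single sum over $\SG_\ell$, which proves (C) (Corollary \ref{cor:partition}).

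Section \ref{sec:size} concerns (A). We prove it when $\beta$ has at most three parts, and when all parts of $\beta$ are at most $3$. Both bounds are sharp, because
\[
b_{(4,5,2,3),(1,4,3,6)}=2\qquad\text{and}\qquad b_{(4,2,3,4,2),(3,1,1,4,6)}=-2 .
\]
In the peak ring, the sharp bounds are three parts greater than $1$, and largest part $4$ (Theorem \ref{thm:range}). We then show that every coefficient of every graph polynomial is an entry $b_{\beta,\alpha}$ (Theorem \ref{thm:graph}). Consequently, unless the polynomial hierarchy collapses, the cancellation-free expansions found in the special cases above have no general counterpart (Theorem \ref{thm:gap}).

We use \eqref{eq:AHM} and \eqref{eq:CNO} as input. Theorem \ref{thm:key} combines the Jacobi--Trudi formula of \cite{BBSSZ} with the duality between key polynomials and Demazure atoms proved by Fu and Lascoux \cite{FL}. Atoms have been related to dual immaculate functions in a different way by Mason and Searles \cite{MS}, and to flagged complete homogeneous polynomials by Ehrhard \cite{Ehr}. The idea behind Theorem \ref{thm:pipe} is localization in equivariant $K$-theory \cite{KK}, although the proof is elementary. The strategy of Theorem \ref{thm:gap} follows the work of Ikenmeyer, Pak, and Panova \cite{IPP} on characters of symmetric groups.

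\medskip\noindent
{\bf Convention.} We write $[\ell]=\{1,\dots,\ell\}$, and $[x^\nu]f$ for the coefficient of $x^\nu$ in $f$. The indicator vector of $R\subseteq[\ell]$ is $\one_R$. The group $\SG_\ell$ acts on $\Z^\ell$ by $(w\nu)_{w(i)}=\nu_i$ and on Laurent polynomials by $wx^\nu=x^{w\nu}$. The simple transpositions are $s_i$, the longest element is $w_0$, and $\inv(w)$ is the number of inversions of $w$. When a permutation $\sigma$ is added to a vector, it stands for $(\sigma(1),\dots,\sigma(\ell))$.

\section{Preliminaries}

\subsection{Compositions and peak compositions}

Let $\Cp_{n,\ell}$ be the set of compositions of $n$ with $\ell$ parts. A \emph{peak composition} is one in which only the last part is allowed to be $1$. Let $\PCp_{n,\ell}$ be the set of peak compositions in $\Cp_{n,\ell}$. For a peak composition $\beta$, form $\beta^\flat$ by subtracting $1$ from every part and deleting the last part if it has become $0$. This gives a bijection
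\begin{equation}\label{eq:flat}
\PCp_{n,\ell}\longrightarrow\Cp_{n-\ell,\ell}\cup\Cp_{n-\ell,\ell-1},\qquad \beta\mapsto\beta^\flat .
\end{equation}

The diagram of $\beta$ has $\beta_j$ left-justified boxes in row $j$, with rows counted from the bottom. For a filling $T$, the entry in column $k$ and row $j$ is $T_{k,j}$.

\subsection{Two bases of quasisymmetric functions and their peak analogues}

An \emph{immaculate tableau} is a filling by positive integers whose rows weakly increase and whose first column strictly increases upward. It is a \emph{Young composition tableau} if it also satisfies the \emph{triple condition}: whenever $i<j$ and $T_{k,j}\le T_{k+1,i}$, the entry $T_{k+1,j}$ exists and is less than $T_{k+1,i}$. The functions $\DI_\alpha$ and $\YS_\alpha$ are the weight generating functions of these two kinds of tableaux of shape $\alpha$.

The functions $\PQ_\alpha$ and $\PS_\alpha$ are sums of Stembridge's peak functions, indexed by those standard tableaux of the two kinds in which, for every $k$, the entries $1,\dots,k$ occupy the diagram of a peak composition \cite{Ogu,Sea}. We need them only through \eqref{eq:CNO}. For $\nu\in\Z^\ell$, we set $\DI_\nu=0$ unless all $\ell$ entries of $\nu$ are positive. We set $\PQ_\nu=0$ unless, in addition, $\nu$ is a peak composition.

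By \cite[Theorem 1.1]{AHM}, $c_{\alpha,\beta}$ counts the dual immaculate recording tableaux of shape $\beta$ whose row strips have the parts of $\alpha$, in reverse order, as their lengths. The row strips of such a tableau begin exactly at the boxes of its first column. Therefore
\begin{equation}\label{eq:block}
c_{\alpha,\beta}=0\quad\text{unless $\alpha$ and $\beta$ have the same size and length.}
\end{equation}

By \cite[Section 3]{BBSSZ}, the noncommutative symmetric function dual to $\DI_\alpha$ is $\sum_{\sigma\in\SG_\ell}\sgn(\sigma)H_{\alpha_1+\sigma(1)-1}\cdots H_{\alpha_\ell+\sigma(\ell)-\ell}$, where $\ell$ is the length of $\alpha$. The product $H_{\nu_1}\cdots H_{\nu_\ell}$ pairs with a quasisymmetric function $f$ to give $[x^\nu]f$. Thus the coefficient of $\DI_\alpha$ in $f$ is
\begin{equation}\label{eq:JT}
\sum_{\sigma\in\SG_\ell}\sgn(\sigma)\,[x^{\alpha+\sigma-\id}]\,f(x_1,\dots,x_\ell).
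\end{equation}

\subsection{Key polynomials and Demazure atoms}

Fix $\ell$, and define operators on Laurent polynomials in $x_1,\dots,x_\ell$ by
\[
\pi_if=\frac{x_if-x_{i+1}\,s_if}{x_i-x_{i+1}},\qquad
\theta_if=\frac{x_i\,(s_if-f)}{x_i-x_{i+1}} .
\]
For $\beta\in\Z_{\ge0}^\ell$, the \emph{key polynomial} $\kappa_\beta$ and the \emph{Young atom} $\At_\beta$ are determined by
\begin{align*}
\kappa_\beta&=x^\beta\ \text{ if $\beta$ is weakly decreasing},&
\kappa_{s_i\beta}&=\pi_i\kappa_\beta\ \text{ if $\beta_i>\beta_{i+1}$},\\
\At_\beta&=x^\beta\ \text{ if $\beta$ is weakly increasing},&
\At_{s_i\beta}&=\theta_i\At_\beta\ \text{ if $\beta_i<\beta_{i+1}$}.
\end{align*}
The Young atoms are the Demazure atoms of \cite{LS,Mas} with both the variables and the index reversed. Adding $1$ to every entry of $\beta$ multiplies $\kappa_\beta$ and $\At_\beta$ by $x_1\cdots x_\ell$.

A quasisymmetric Schur function is the sum of the Demazure atoms whose indices give its own index when zeros are deleted \cite{HLMW,Mas}. If the number of variables equals the length of the index, this sum has one term. Reversing the variables and the index, we obtain
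\begin{equation}\label{eq:atom}
\YS_\beta(x_1,\dots,x_\ell)=\At_\beta\qquad(\beta\in\Cp_{n,\ell}).
\end{equation}

Let $a_\nu=\sum_{\sigma\in\SG_\ell}\sgn(\sigma)x^{\sigma\nu}$ and $\rho=(\ell-1,\dots,1,0)$. Put
\[
\Delta=\prod_{i<j}\Big(1-\frac{x_j}{x_i}\Big)=x^{-\rho}a_\rho=\sum_{\sigma\in\SG_\ell}\sgn(\sigma)x^{\id-\sigma},
\qquad \Phi_\beta=\Delta\,\At_\beta .
\]
The type $A$ case of the orthogonality theorem of Fu and Lascoux \cite[Theorem 15]{FL} says that the constant term of $\kappa_\gamma(x)\Phi_\beta(x^{-1})$ is $\delta_{\beta,\gamma}$. That is,
\begin{equation}\label{eq:FL}
\sum_{\nu\in\Z^\ell}\big([x^\nu]\Phi_\beta\big)\big([x^\nu]\kappa_\gamma\big)=\delta_{\beta,\gamma}\qquad(\beta,\gamma\in\Z_{\ge0}^\ell).
\end{equation}

Finally, suppose that $\beta$ is a concatenation $(\mu,\nu)$, where $\mu$ has length $k$ and $\max\mu\le\min\nu$. Then $\At_\beta$ can be built without using $\theta_k$, so
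\begin{equation}\label{eq:product}
\Phi_\beta=\Phi_\mu(x_1,\dots,x_k)\,\Phi_\nu(x_{k+1},\dots,x_\ell)\prod_{i\le k<j}\Big(1-\frac{x_j}{x_i}\Big).
\end{equation}

\subsection{Pipe dreams and Grothendieck polynomials}

A \emph{pipe dream} is any subset $P$ of the staircase $\{(i,j)\in\Z_{>0}^2: i+j\le\ell\}$. List its elements by increasing $i$, breaking ties by decreasing $j$, and replace $(i,j)$ by the letter $s_{i+j-1}$. Let $w_P\in\SG_\ell$ be the Demazure product of this word: multiply the letters from left to right, skipping any letter that would decrease $\inv$. Let $\row P$ and $\col P$ be the vectors in $\Z^\ell$ whose $k$th entries count the elements of $P$ with $i=k$ and with $j=k$, respectively. Set
\[
G_w(y;x)=\sum_{P:\,w_P=w}\ \prod_{(i,j)\in P}\Big(\frac{y_i}{x_j}-1\Big).
\]
By the formula of Fomin and Kirillov \cite{FK} (see also \cite[Section 5]{KM}), $(-1)^{\inv(w)}G_w$ is the double Grothendieck polynomial of $w$. Explicitly, $G_{w_0}$ is the product over the whole staircase, and
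\[
G_{ws_i}=-\frac{y_{i+1}G_w-y_i\,G_w|_{y_i\leftrightarrow y_{i+1}}}{y_{i+1}-y_i}\qquad\text{if $w(i)>w(i+1)$}.
\]
Transposing a pipe dream inverts $w_P$, so $G_{w^{-1}}(y;x)=G_w(x^{-1};y^{-1})$. The recursion and this symmetry give the two properties that we use.
\begin{itemize}
\item[(G1)] If $w(i)<w(i+1)$, then $G_w$ is symmetric in $y_i$ and $y_{i+1}$.
\item[(G2)] If $w^{-1}(i)>w^{-1}(i+1)$, then $G_{s_iw}=-\pi_iG_w$, where $\pi_i$ acts on $x$.
\end{itemize}

\section{The transition matrix from $\{\PQ_\alpha\}$ to $\{\PS_\alpha\}$ and key polynomials}\label{sec:key}

We first compute the inverse matrix in the ring of quasisymmetric functions, and then pass to the peak ring.

\begin{lemma}\label{lem:b}
Let $\beta\in\Cp_{n,\ell}$. Then $b_{\beta,\alpha}=0$ unless $\alpha\in\Cp_{n,\ell}$, and in that case
\begin{equation}\label{eq:b}
b_{\beta,\alpha}=\sum_{\sigma\in\SG_\ell}\sgn(\sigma)\,[x^{\alpha+\sigma-\id}]\At_\beta=[x^\alpha]\Phi_\beta .
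\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:block}, the matrix $(c_{\alpha,\beta})$ is block diagonal with respect to the sets $\Cp_{n,\ell}$. Hence so is its inverse. The first equality follows from \eqref{eq:JT} and \eqref{eq:atom}, and the second from the expansion of $\Delta$.
\end{proof}

\begin{theorem}\label{thm:key}
For $\alpha,\beta\in\Cp_{n,\ell}$, we have $c_{\alpha,\beta}=[x^\alpha]\kappa_\beta$.
\end{theorem}

\begin{proof}
For $\gamma\in\Cp_{n,\ell}$, the polynomial $\kappa_\gamma$ is homogeneous of degree $n$ and divisible by $x_1\cdots x_\ell$. Thus all its exponent vectors lie in $\Cp_{n,\ell}$. By Lemma \ref{lem:b} and \eqref{eq:FL},
\begin{equation}\label{eq:inverse}
\sum_{\alpha\in\Cp_{n,\ell}}b_{\beta,\alpha}\,[x^\alpha]\kappa_\gamma=\delta_{\beta,\gamma}\qquad(\beta,\gamma\in\Cp_{n,\ell}).
\end{equation}
So the square matrix $([x^\alpha]\kappa_\gamma)$ is inverse to $(b_{\beta,\alpha})$, as is $(c_{\alpha,\gamma})$.
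\end{proof}

\begin{theorem}\label{thm:peak}
For $\alpha,\beta\in\PCp_{n,\ell}$, we have
\[
\PQ_\alpha=\sum_{\gamma\in\PCp_{n,\ell}}\big([x^\alpha]\kappa_\gamma\big)\,\PS_\gamma
\qquad\text{and}\qquad
\PS_\beta=\sum_{\gamma\in\PCp_{n,\ell}}b_{\beta,\gamma}\,\PQ_\gamma .
\]
Moreover, $c_{\alpha,\beta}=c_{\alpha^\flat,\beta^\flat}$ and $b_{\beta,\alpha}=b_{\beta^\flat,\alpha^\flat}$.
\end{theorem}

\begin{proof}
The first expansion follows from \eqref{eq:CNO}, \eqref{eq:block}, and Theorem \ref{thm:key}.

Let $\gamma\in\PCp_{n,\ell}$. Appending a zero to the index does not change a key polynomial, so $\kappa_\gamma=x_1\cdots x_\ell\,\kappa_{\gamma^\flat}$. The exponent vectors of $\kappa_{\gamma^\flat}$ are compositions of the same length as $\gamma^\flat$. Hence every exponent vector of $\kappa_\gamma$ is a peak composition, and $c_{\alpha,\gamma}=c_{\alpha^\flat,\gamma^\flat}$. In particular, \eqref{eq:inverse} remains true when $\Cp_{n,\ell}$ is replaced by $\PCp_{n,\ell}$ throughout. This gives the second expansion. Finally, \eqref{eq:flat} identifies the restriction of $(c_{\alpha,\beta})$ to $\PCp_{n,\ell}$ with a union of diagonal blocks of $(c_{\alpha,\beta})$, so it also identifies their inverses.
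\end{proof}

\begin{example}
If $\beta$ is weakly increasing, then $\kappa_\beta$ is a Schur polynomial and $c_{\alpha,\beta}$ is a Kostka number. For instance, $\PS_{(2,3,4)}$ occurs twice in $\PQ_{(3,3,3)}$. For such $\beta$ we also have $\Phi_\beta=x^\beta\Delta$. Taking $\beta=(3,3,4)$ gives
\[
\YS_{(3,3,4)}=\DI_{(3,3,4)}-\DI_{(2,4,4)}-\DI_{(3,2,5)}+\DI_{(2,2,6)}+\DI_{(1,4,5)}-\DI_{(1,3,6)} .
\]
The first four indices are peak compositions, and they give the expansion of $\PS_{(3,3,4)}$ computed in \cite[Remark 4.11]{CNO}.
\end{example}

For $R,S\subseteq[\ell]$, write $R\le S$ if $|R|=|S|$ and, for each $j$, the $j$th smallest element of $R$ is at most that of $S$.

\begin{corollary}\label{cor:support}
Let $\alpha,\beta\in\PCp_{n,\ell}$. Then $\PS_\beta$ occurs in $\PQ_\alpha$ if and only if $\alpha=\sum_{k\ge1}\one_{R_k}$ for some sets $R_k\le\{i:\beta_i\ge k\}$. The same criterion decides whether $\YS_\beta$ occurs in $\DI_\alpha$, for $\alpha,\beta\in\Cp_{n,\ell}$.
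\end{corollary}

\begin{proof}
Fink, M\'esz\'aros, and St.~Dizier \cite{FMS} proved that these sums are exactly the exponent vectors of $\kappa_\beta$. Apply Theorems \ref{thm:key} and \ref{thm:peak}.
\end{proof}

\begin{corollary}\label{cor:sum}
Assertion {\rm(B)} holds. For a peak composition $\beta$ of $n\ge2$, the coefficients of $\PS_\beta$ in the basis $\{\PQ_\alpha\}$ sum to $1$ if $\beta$ is $(2^k,r)$ or $(2^k,r,1)$ with $k\geq0$ and $r\ge2$, and they sum to $0$ otherwise.
\end{corollary}

\begin{proof}
For $\gamma=(1^{\ell-1},n-\ell+1)$, we have
\[
\kappa_\gamma=x_1\cdots x_\ell\,h_{n-\ell}(x_1,\dots,x_\ell)=\sum_{\alpha\in\Cp_{n,\ell}}x^\alpha .
\]
With this $\gamma$, equation \eqref{eq:inverse} is (B). The peak statement follows by applying (B) to $\beta^\flat$.
\end{proof}

\section{The expansion of $\PS_\beta$ in the basis $\{\PQ_\alpha\}$}\label{sec:inverse}

\subsection{A pipe dream formula}

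For a Laurent polynomial $f(y;x)$, define
\[
\Alt(f)=\sum_{\sigma\in\SG_\ell}\sgn(\sigma)\,f(x_{\sigma(1)},\dots,x_{\sigma(\ell)};x).
\]
Thus $\Alt(y^\nu x^\mu)=x^\mu a_\nu$.

\begin{lemma}\label{lem:alt}
With $\pi_i$ acting on $x$, we have $\Alt(\pi_if)/a_\rho=\pi_i\big(\Alt(f)/a_\rho\big)$.
\end{lemma}

\begin{proof}
The antisymmetrization of $f$ in $y$ equals $a_\rho(y)\,g(y;x)$, where $g$ is a Laurent polynomial symmetric in $y$. Then $\Alt(f)/a_\rho=g(x;x)$. Replacing $f$ by $\pi_if$ replaces $g$ by $\pi_ig$. Since $g$ is symmetric in $y$, the substitution $y=x$ commutes with $s_i$ on $g$, and hence with $\pi_i$.
\end{proof}

\begin{theorem}\label{thm:pipe}
Let $\beta\in\Cp_{n,\ell}$, and let $\lambda$ be its weakly decreasing rearrangement. Then
\begin{equation}\label{eq:Phi}
\Phi_\beta=\sum_{w:\,w\lambda=\beta}\Alt\big(y^\lambda G_w\big)
=\sum_{P:\,w_P\lambda=\beta}\ \sum_{M\subseteq P}(-1)^{|P\setminus M|}\,x^{-\col M}a_{\lambda+\row M}.
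\end{equation}
Consequently,
\[
\YS_\beta=\sum_{P:\,w_P\lambda=\beta}\ \sum_{M\subseteq P}\ \sum_{\sigma\in\SG_\ell}(-1)^{|P\setminus M|}\sgn(\sigma)\,\DI_{\sigma(\lambda+\row M)-\col M}.
\]
If $\beta$ is a peak composition, the same identity holds with $\YS$ and $\DI$ replaced by $\PS$ and $\PQ$.
\end{theorem}

\begin{proof}
The second equality in \eqref{eq:Phi} comes from expanding the products in $G_w$. The last two statements follow from \eqref{eq:Phi}, Lemma \ref{lem:b}, and Theorem \ref{thm:peak}. It remains to prove the first equality. Denote its right-hand side by $\Psi_\beta$.

First, let $\beta=w_0\lambda$ be weakly increasing. If $w\lambda=\beta$ and $w\ne w_0$, then $w=w_0v$, where $v\neq\id$ fixes $\lambda$. Such a $v$ has a descent at some $i$ with $\lambda_i=\lambda_{i+1}$, and then $w(i)<w(i+1)$. By (G1), $y^\lambda G_w$ is symmetric in $y_i$ and $y_{i+1}$, so $\Alt(y^\lambda G_w)=0$. Hence $\Psi_\beta=\Alt(y^\lambda G_{w_0})$. The product $\prod_{i+j\le\ell}(x_{\sigma(i)}/x_j-1)$ vanishes unless $\sigma(i)>\ell-i$ for all $i$, which forces $\sigma=w_0$. Therefore
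\[
\Psi_\beta=\sgn(w_0)\,x^{\beta}\prod_{j<k}\Big(\frac{x_k}{x_j}-1\Big)=x^\beta\Delta=\Phi_\beta .
\]

Next, suppose that $\beta_i<\beta_{i+1}$. Every $w$ with $w\lambda=\beta$ satisfies $w^{-1}(i)>w^{-1}(i+1)$, and the permutations $s_iw$ are exactly those sending $\lambda$ to $s_i\beta$. By (G2) and Lemma \ref{lem:alt},
\[
\Psi_{s_i\beta}/a_\rho=-\pi_i(\Psi_\beta/a_\rho).
\]
On the other hand, $s_ix^{-\rho}=x^{-\rho}x_i/x_{i+1}$ gives $\pi_i(x^{-\rho}f)=-x^{-\rho}\theta_if$ for every $f$. Since $\Phi_\beta/a_\rho=x^{-\rho}\At_\beta$, the $\Phi_\beta$ satisfy the same recursion as the $\Psi_\beta$. Every rearrangement of $\lambda$ is reached from $w_0\lambda$ by such steps, so $\Psi_\beta=\Phi_\beta$ for all of them.
\end{proof}

\begin{example}\label{ex:divisor}
Let $\lambda$ be strict, and put $\omega=\one_{[k]}$. The pipe dreams with $w_P=s_k$ are the nonempty subsets of the antidiagonal $i+j-1=k$. Hence $G_{s_k}=y^\omega x^{-\omega}-1$, and
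\[
\Phi_{s_k\lambda}=x^{-\omega}a_{\lambda+\omega}-a_\lambda .
\]
In the same way, $G_{s_1s_3}=G_{s_1}G_{s_3}$. For $\lambda=(5,4,3,2)$ this gives
\begin{equation}\label{eq:4523}
\Phi_{(4,5,2,3)}=\frac{a_{(7,5,4,2)}}{x_1^2x_2x_3}-\frac{a_{(6,4,3,2)}}{x_1}-\frac{a_{(6,5,4,2)}}{x_1x_2x_3}+a_{(5,4,3,2)} .
\end{equation}
\end{example}

\subsection{The case of partitions}

For a partition $\lambda$ with $\ell$ parts, define $\eta\in\Z^\ell$ by
\[
\eta_i=\#\{k: i\le k<\ell,\ \lambda_k=\lambda_{k+1}\}.
\]
The vector $\lambda+\eta$ is strictly decreasing, and $\eta=0$ when $\lambda$ is strict.

\begin{corollary}\label{cor:partition}
For every partition $\lambda$, we have $\Phi_\lambda=x^{-\eta}a_{\lambda+\eta}$. Hence there is a cancellation-free expansion
\[
\YS_\lambda=\sum_{\sigma\in\SG_\ell}\sgn(\sigma)\,\DI_{\sigma(\lambda+\eta)-\eta},
\]
and the same expansion of $\PS_\lambda$ in the $\PQ_\alpha$ when $\lambda$ is a peak composition. In particular, {\rm(C)} holds.
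\end{corollary}

\begin{proof}
The stabilizer of $\lambda$ is generated by the $s_k$ with $\lambda_k=\lambda_{k+1}$. A Demazure product lies in this subgroup if and only if all its letters do. So the pipe dreams with $w_P\lambda=\lambda$ are all the subsets of $D=\{(i,j):\lambda_{i+j-1}=\lambda_{i+j}\}$. Since $\row D=\col D=\eta$,
\[
\sum_{w:\,w\lambda=\lambda}G_w=\prod_{(i,j)\in D}\frac{y_i}{x_j}=y^\eta x^{-\eta}.
\]
Now apply Theorem \ref{thm:pipe}.
\end{proof}

For strict $\lambda$, the peak statement is \cite[Proposition 4.6]{CNO}.

\section{Combinatorial properties of the coefficients $b_{\beta,\alpha}$}\label{sec:size}

\subsection{Compositions with three consecutive part sizes}

Let $\gamma\in\{1,2,3\}^\ell$ and $S=\{i:\gamma_i=3\}$. For $R\subseteq[\ell]$ and $0\le t\le\ell$, put
\[
k_t(R)=|S\cap[t]|-|R\cap[t]| .
\]
Call $R$ \emph{admissible} if
\begin{itemize}
\item $k_t(R)\ge0$ for all $t$, and $k_\ell(R)=0$;
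\item $t\notin R$ and $k_t(R)=0$ whenever $\gamma_t=2$.
\end{itemize}
We extend $\sgn$ to $\Z^\ell$ by giving it the value $0$ on vectors that are not permutations of $[\ell]$.

\begin{lemma}\label{lem:three}
Let $N\ge0$ and $\beta=(\gamma_1+N,\dots,\gamma_\ell+N)$. For a composition $\alpha$ of length $\ell$, define $p\in\Z^\ell$ by $p_i=N+\min(\gamma_i,2)+i-\alpha_i$. Then
\[
b_{\beta,\alpha}=\sum_{R\text{ admissible}}\sgn(p+\one_R).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:atom}, $\At_\gamma$ enumerates the Young composition tableaux $T$ of shape $\gamma$ with entries in $[\ell]$. Their first column is $T_{1,j}=j$. If $T_{2,i}=j>i$, the triple condition gives $T_{2,j}<j$, which is impossible. Hence $T_{2,i}=i$ whenever $\gamma_i\ge2$.

So $T$ is determined by the entries $r_i=T_{3,i}$ for $i\in S$. The remaining conditions are that $i\le r_i\le \ell$, and that
\[
i<j\le r_i\ \text{ and }\ \gamma_j\ge2\quad\Longrightarrow\quad j\in S\ \text{ and }\ r_j<r_i .
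\]
In particular, the $r_i$ are distinct. Let $R$ be the set of them. Place an opening bracket at each element of $S$ and a closing bracket at each element of $R$, with the opening bracket first when both occur at one position. The conditions say that this bracket word is balanced, that $i\mapsto r_i$ is its usual matching, and that no interval $[i,r_i]$ contains a $t$ with $\gamma_t=2$. The number of intervals containing such a $t$ is $k_t(R)+\one_R(t)$. Therefore $T\mapsto R$ is a bijection onto the admissible sets, and
\[
\At_\beta=\prod_ix_i^{N+\min(\gamma_i,2)}\sum_{R\text{ admissible}}x^{\one_R}.
\]
Substitute this into \eqref{eq:b}. If $\alpha$ and $\beta$ have different sizes, both sides of the assertion are zero.
\end{proof}

\subsection{The range of validity of assertion (A)}

\begin{lemma}\label{lem:small}
If every part of $\beta$ is at most $3$, then $|b_{\beta,\alpha}|\le1$ for all $\alpha$.
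\end{lemma}

\begin{proof}
We may assume that $\alpha,\beta\in\Cp_{n,\ell}$. Use Lemma \ref{lem:three} with $N=0$, and write $\sigma_R=p+\one_R$. Let $\Sigma$ be the family of all $R\subseteq[\ell]$ such that $\sigma_R$ is a permutation and $R$ contains no $t$ with $\beta_t=2$. We may assume that $\Sigma$ is nonempty.

We first show that $\Sigma$ is a cube. The vector $p$ takes each value at most twice. Call $i<j$ a \emph{twin pair} if $p_i=p_j$, and call the pair \emph{free} if neither $\beta_i$ nor $\beta_j$ is $2$. Every $R\in\Sigma$ contains exactly one member of each twin pair. Let $n_v$ be the number of $i$ with $p_i=v$, and let $m_v$ be the number of these that lie in $R$. Since $\sigma_R$ is a permutation, $n_v-m_v+m_{v-1}$ is $1$ for $v\in[\ell]$ and $0$ for all other $v$. By induction on $v$, the numbers $m_v$ do not depend on $R$. Hence the members of $\Sigma$ differ only in which element of each free pair they contain, and all such choices occur. So $\Sigma$ is a cube with one coordinate for each free pair. Changing one coordinate reverses $\sgn(\sigma_R)$.

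Comparing sums of entries shows that $|R|=|S|$ for $R\in\Sigma$. Also, $k_t(R)\ge k_{t-1}(R)$ when $\beta_t=3$. Thus $R\in\Sigma$ is admissible if and only if
\begin{equation}\label{eq:constraints}
k_t(R)\ge0\ \text{ whenever $\beta_t=1$},\qquad k_t(R)=0\ \text{ whenever $\beta_t=2$}.
\end{equation}

We claim that each condition in \eqref{eq:constraints} involves at most one coordinate of the cube. Fix $t$ with $\beta_t\le2$. On $\Sigma$, the number $k_t(R)$ depends only on the free pairs with $i\le t<j$. Since $\alpha_i\ge1$,
\[
\sigma_R(i)\le i-1+\min(\beta_i,2)+\one_R(i).
\]
For $R\in\Sigma$ and $i\le t$, the right-hand side is at most $t+1$. So $\sigma_R([t])$ omits exactly one element of $[t+1]$. Suppose that two free pairs satisfy $i\le t<j$, and choose $R\in\Sigma$ containing the smaller member of both. For each of the two pairs, $\sigma_R(j)=\sigma_R(i)-1$ is an element of $[t+1]$ omitted by $\sigma_R([t])$. This contradiction proves the claim.

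Consequently, the admissible members of $\Sigma$ form a face of the cube or the empty set. The sum of their signs is $\pm1$ if they form a single vertex, and is $0$ otherwise.
\end{proof}

\begin{lemma}\label{lem:short}
If $\beta$ has at most three parts, then $|b_{\beta,\alpha}|\le1$ for all $\alpha$.
\end{lemma}

\begin{proof}
Call a Laurent polynomial \emph{flat} if all its coefficients lie in $\{-1,0,1\}$. We show that $\Phi_\beta$ is flat. If $\beta$ is weakly increasing, then $\Phi_\beta=x^\beta\Delta$. If it is weakly decreasing, Corollary \ref{cor:partition} applies. In the remaining cases $\beta$ has three parts.

If $\beta_1\le\beta_3<\beta_2$, then \eqref{eq:product} and Corollary \ref{cor:partition} give
\[
\Phi_\beta=x_1^{\beta_1}\Big(1-\frac{x_2+x_3}{x_1}+\frac{x_2x_3}{x_1^2}\Big)\,a_{(\beta_2,\beta_3)}(x_2,x_3).
\]
The polynomial $(x_2+x_3)a_{(\beta_2,\beta_3)}=a_{(\beta_2+1,\beta_3)}+a_{(\beta_2,\beta_3+1)}$ is flat. So the coefficient of every power of $x_1$ is flat. If $\beta_2<\beta_1\le\beta_3$, the same argument applies to
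\[
\Phi_\beta=x_3^{\beta_3}\Big(1-\frac{x_3}{x_1}\Big)\Big(1-\frac{x_3}{x_2}\Big)a_{(\beta_1,\beta_2)}(x_1,x_2).
\]

Otherwise $\beta_3<\beta_1<\beta_2$ or $\beta_2<\beta_3<\beta_1$. Then $\beta=s_k\lambda$ for a strict partition $\lambda$, and $\Phi_\beta=x^{-\omega}a_{\lambda+\omega}-a_\lambda$ by Example \ref{ex:divisor}. Suppose that $x^\nu$ occurs in both terms. Then $\nu$ and $\nu+\omega$ both have distinct entries. Since the entries of $\omega$ are $0$ and $1$, the two vectors have the same relative order. Hence the two occurrences of $x^\nu$ cancel.
\end{proof}

\begin{theorem}\label{thm:range}
\leavevmode
\begin{itemize}
\item[(a)] The coefficients of $\YS_\beta$ in the basis $\{\DI_\alpha\}$ lie in $\{-1,0,1\}$ if $\beta$ has at most three parts, or if all parts of $\beta$ are at most $3$.
\item[(b)] The coefficients of $\PS_\beta$ in the basis $\{\PQ_\alpha\}$ lie in $\{-1,0,1\}$ if at most three parts of $\beta$ exceed $1$, or if all parts of $\beta$ are at most $4$.
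\item[(c)] None of these four bounds can be raised. Indeed,
\begin{align*}
b_{(4,5,2,3),(1,4,3,6)}&=b_{(5,6,3,4),(2,5,4,7)}=2,\\
b_{(4,2,3,4,2),(3,1,1,4,6)}&=b_{(5,3,4,5,3),(4,2,2,5,7)}=-2 .
\end{align*}
In particular, {\rm(A)} and its peak version are false.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is Lemmas \ref{lem:small} and \ref{lem:short}. Part (b) and the first equality in each line of (c) follow from $b_{\beta,\alpha}=b_{\beta^\flat,\alpha^\flat}$.

For the first value, take the coefficient of $x^{(1,4,3,6)}$ in \eqref{eq:4523}. The outer two terms contribute nothing. The vectors $(2,4,3,6)$ and $(2,5,4,6)$ differ from $(6,4,3,2)$ and $(6,5,4,2)$ by a transposition, so each of the middle terms contributes $1$.

For the second value, use Lemma \ref{lem:three} with $\gamma=(3,1,2,3,1)$, $N=1$, and $\alpha=(3,1,1,4,6)$. Here $p=(1,3,5,3,1)$, and the admissible sets are $\{1,4\}$, $\{1,5\}$, $\{2,4\}$, and $\{2,5\}$. The first and last give the odd permutations $23541$ and $14532$. The other two do not give permutations.
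\end{proof}

\begin{remark}
We do not characterize all the individual compositions $\beta$ for which (A) holds, and we do not claim that the examples in (c) have the smallest possible degree.
\end{remark}

For a fixed number of parts, the coefficients are bounded independently of the degree. The next result gives the order of the logarithm of the best bound.

\begin{proposition}
If $\beta$ has $\ell$ parts, then $|b_{\beta,\alpha}|\le3^{\binom\ell2}$. For every $k\ge1$, there are peak compositions $\alpha$ and $\beta$ with $2k$ parts such that $|b_{\beta,\alpha}|\ge2^{k^2}/(k+1)^{2k}$.
\end{proposition}

\begin{proof}
In \eqref{eq:Phi} there are at most $3^{\binom\ell2}$ pairs $M\subseteq P$, and each contributes $0$ or $\pm1$ to a given coefficient.

For the lower bound, choose partitions $\mu$ and $\nu$ of length $k$ whose consecutive parts differ by more than $k$, with $k+2\le\mu_k$ and $\mu_1\le\nu_k$. Let $\beta=(\mu,\nu)$. By \eqref{eq:product} and Corollary \ref{cor:partition},
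\[
\Phi_\beta=a_\mu(x_1,\dots,x_k)\,a_\nu(x_{k+1},\dots,x_{2k})\,F,\qquad F=\prod_{i\le k<j}\Big(1-\frac{x_j}{x_i}\Big).
\]
The $2^{k^2}$ terms of $F$ do not cancel, because the sign of a term is determined by its degree in $x_{k+1},\dots,x_{2k}$. The exponent of each variable in $F$ takes only $k+1$ consecutive values. So some coefficient of $F$ has absolute value at least $2^{k^2}/(k+1)^{2k}$. By the choice of gaps, the multiples of $F$ by distinct monomials of $a_\mu a_\nu$ have disjoint supports. Finally, every exponent in $\Phi_\beta$ is at least $2$.
\end{proof}

\subsection{Graph polynomials and cancellation-free rules}

Let $\Gamma$ be a directed multigraph without loops on the vertex set $[r]$, where $r\ge2$. Its \emph{graph polynomial} \cite{AT} is
\[
f_\Gamma=\prod_{u\to v}(z_u-z_v),
\]
with one factor for each edge. We write $\deg v$ for the number of edges incident to $v$.

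\begin{theorem}\label{thm:graph}
Suppose that $\Gamma$ has $q$ edges, and let $d\in\Z^r$ satisfy $0\le d_v\le\deg v$ and $\sum_vd_v=q$. Put $\ell=2q+r$. One can construct in polynomial time peak compositions $\alpha$ and $\beta$ of length $\ell$, with all parts of $\beta$ in $\{\ell+1,\ell+2,\ell+3\}$, such that
\[
b_{\beta,\alpha}=[z^d]f_\Gamma .
\]
In particular, every integer is the coefficient of some $\PQ_\alpha$ in some $\PS_\beta$, and of some $\DI_\alpha$ in some $\YS_\beta$.
\end{theorem}

\begin{proof}
Let $\gamma$ be the concatenation of the blocks $(3^{d_v},1^{\deg v-d_v},2)$ for $v=1,\dots,r$. Identify the first $\deg v$ positions of block $v$ with the half-edges at $v$. The admissible sets for $\gamma$ are then the sets consisting of exactly $d_v$ half-edges at each vertex $v$.

Define $p\in[\ell]^\ell$ as follows. Both halves of the $k$th edge receive the value $2k-1$. The $r$ positions with $\gamma_i=2$ receive the values $2q+1,\dots,2q+r$. For a set $R$ of half-edges, $p+\one_R$ is a permutation if and only if $R$ contains exactly one half of each edge. Since $r\ge2$, we may order the last $r$ values so that this permutation is even when $R$ is the set of all tails. Its sign in general is then $(-1)^{h}$, where $h$ is the number of heads in $R$.

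Put $\beta_i=\gamma_i+\ell$ and $\alpha_i=\ell+\min(\gamma_i,2)+i-p_i$. All these numbers are at least $2$. By Lemma \ref{lem:three} with $N=\ell$, the coefficient $b_{\beta,\alpha}$ is the sum of $(-1)^h$ over all ways to choose one end of each edge so that each $v$ is chosen $d_v$ times. This sum is $[z^d]f_\Gamma$.

For the last statement, join two vertices by $k$ edges, so that $f_\Gamma=\pm(z_1-z_2)^k$ with either sign available, and take $d=(k-1,1)$.
\end{proof}

As in \cite{IPP}, we take a \emph{cancellation-free rule} to mean that the function $(\beta,\alpha)\mapsto|b_{\beta,\alpha}|$ lies in $\shP$ when the compositions are written in unary. This covers every rule that counts objects of polynomial size recognizable in polynomial time. Recall that $\mathsf{GapP}$ is the class of differences of two $\shP$ functions.

\begin{theorem}\label{thm:gap}
The function $(\beta,\alpha)\mapsto b_{\beta,\alpha}$ lies in $\mathsf{GapP}$. For every $g\in\mathsf{GapP}$, there is a polynomial time map sending an input $s$ to peak compositions $\alpha$ and $\beta$ with $b_{\beta,\alpha}=g(s)$. Consequently, unless the polynomial hierarchy collapses to its second level, neither the expansion of $\PS_\beta$ in $\{\PQ_\alpha\}$ nor the expansion of $\YS_\beta$ in $\{\DI_\alpha\}$ has a cancellation-free rule.
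\end{theorem}

\begin{proof}
By \eqref{eq:JT}, $b_{\beta,\alpha}$ is a signed count of pairs consisting of a permutation and a Young composition tableau. So it lies in $\mathsf{GapP}$.

Counting three-dimensional matchings, and hence counting exact covers, is $\shP$-complete under parsimonious reductions; see \cite[Section 3.2]{IPP}. From $s$ we can therefore compute disjoint sets $U_1$ and $U_2$, and families $\mathcal F_i$ of nonempty subsets of $U_i$, such that $g(s)=N_1-N_2$. Here $N_i$ is the number of partitions of $U_i$ into members of $\mathcal F_i$. Adjoin a new element $*$, and put
\[
U=U_1\cup U_2\cup\{*\},\qquad \mathcal F=\mathcal F_1\cup\mathcal F_2\cup\big\{U_1\cup\{*\},\,U_2\cup\{*\}\big\}.
\]
Give the set $U_1\cup\{*\}$ the sign $-1$, and give all other members of $\mathcal F$ the sign $1$. Denote the sign of $B$ by $\epsilon_B$. A partition of $U$ into members of $\mathcal F$ uses exactly one of the two sets containing $*$. So the signed count of these partitions is $N_1-N_2$. If $K$ is the least power of $2$ with $K\ge|U|$, we obtain
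\begin{equation}\label{eq:cover}
g(s)=\Big[w^{K|\mathcal F|-|U|}\prod_{i\in U}z_i\Big]\ \prod_{B\in\mathcal F}\Big(w^K+\epsilon_B\,w^{K-|B|}\prod_{i\in B}z_i\Big).
\end{equation}

Call a polynomial \emph{realizable} if it arises from some $f_\Gamma$ by extracting the coefficient of a monomial in some of the variables. Coefficients of realizable polynomials are realizable. So are products: glue the graphs along the vertices of the shared variables. The polynomial $z-w$ is realized by one edge. The identities
\[
z^k+w^k=[t^k]\,(z^k-t^k)(t^k-w^k),\qquad z^{2k}-w^{2k}=(z^k-w^k)(z^k+w^k)
\]
show by induction that $z^K\pm w^K$ is realizable with at most $2\cdot3^{\log_2K}\le2K^2$ edges, and that $z+w$ is realizable with two. The factor of \eqref{eq:cover} indexed by $B$ equals
\[
[t^K]\ (w^K+\epsilon_Bt^K)\,(t+w)^{K-|B|}\prod_{i\in B}(t+z_i).
\]
Hence $g(s)=[z^d]f_\Gamma$ for a graph $\Gamma$ and a vector $d$ computable in polynomial time. If $d$ satisfies the hypotheses of Theorem \ref{thm:graph}, that theorem supplies $\alpha$ and $\beta$. Otherwise $g(s)=0$, and we use a fixed pair with $b_{\beta,\alpha}=0$.

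Finally, suppose that $|b_{\beta,\alpha}|$ lies in $\shP$, even if only for peak compositions. Then $\{s:g(s)=0\}$ lies in $\mathsf{coNP}$ for every $g\in\mathsf{GapP}$. This means that $\mathsf{C_=P}=\mathsf{coNP}$, which implies $\mathsf{PH}=\Sigma_2^{\mathrm p}$; see \cite[Section 3.1]{IPP}.
\end{proof}

\end{document}
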